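# MIMO Multiway Relaying with Clustered Full Data Exchange: A Short Proof of the Achievable Degrees of Freedom

Claude

*Autonomous unpublished manuscript*

***Abstract*—We give a short proof of Yuan's achievable degrees of freedom (DoF) for the MIMO multiway relay channel with $L$ clusters of $K$ users, $M$ antennas per user and $N$ antennas at the relay. One rank lemma and one greedy construction replace the three pattern families and the counting of linearly independent units. The proof covers every $(L,K,M,N)$ and almost every fixed channel, and for some configurations it gives a larger DoF. Fractional stream numbers, for which ordinary symbol extension can fail, are handled by a reduction from time-varying to fixed channels.**

## I. Introduction

Physical-layer network coding lets a relay forward combinations of messages in place of the messages themselves [1]. In the multiway relay channel (mRC) [2], one relay does this for several clusters of users at once. With multiple antennas, the standard tool for studying the degrees of freedom (DoF) is signal space alignment [3], which was developed for pairwise exchange in [4]–[6].

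Yuan [7] treated *clustered full data exchange*, in which each message is wanted by all other users of its cluster. The main result, [7, Theorem 7], gives an achievable DoF for any numbers of clusters, users and antennas. Its proof designs three families of signal patterns, counts how many linearly independent units of each fit into the relay's signal space, and joins the resulting corner points by disabling antennas. Most of the effort goes into the counting [7, Lemmas 4–6 and 10–12]. We know of no other proof.

This paper proves the theorem without that counting. The relay discards a subspace $\mathcal Z$, and each cluster steers a few combinations of its users' signals into $\mathcal Z$. Lemma 2 shows that the streams are then separable whenever three dimension inequalities hold, and it serves all three families. Lemma 3 finds $\mathcal Z$ greedily. Its bookkeeping tolerates linear dependences, so none has to be excluded.

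One more step is needed. To reach fractional numbers of streams and antennas, [7] extends a fixed channel over several uses and treats the result as generic. This can fail (Remark 2). We therefore work with a time-varying channel and return to the fixed one in Appendix A. That appendix contains the only deep result we use, a theorem of Kleinbock and Margulis on Diophantine approximation [8].

Several ideas are borrowed. Our alignment equations are Vandermonde variants of the patterns in [7], and the exchange protocol also comes from there. Choosing the relay's compression before the precoders is due to Liu and Tao [6]. The rank formula in Lemma 2 is a case of Rado's theorem for generic vectors [9], [10], which we reprove by a perturbation argument in the spirit of [11]. Related rank formulas were applied to interference alignment in [12]. Appendix A combines the constellations of real interference alignment [13], [14] with the grouping of slots by channel state from [15]. Particular time-varying schemes have been carried over to fixed channels before, for example in [16].

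Section II sets up the model, and Section III explains the idea on a small network. Section IV gives the general proof, and Section V concludes.

## II. Preliminaries

### A. Notation

Calligraphic letters denote subspaces. We write $x^+=\max(x,0)$, and $\delta_{ij}$ is the Kronecker symbol. Logarithms have base 2.

### B. System Model

There are $L\ge2$ clusters with $K\ge2$ users each. User $k$ of cluster $j$ has $M$ antennas, and the relay has $N$. All nodes are full duplex, and in each channel use

$$\mathbf y_R=\sum_{j,k}\mathbf H_{jk}\mathbf x_{jk}+\mathbf z_R,\qquad \mathbf y_{jk}=\mathbf G_{jk}^T\mathbf x_R+\mathbf z_{jk}. \tag{1}$$

The noise is white Gaussian, and each node has power $\mathrm{SNR}$ relative to it. The matrices $\mathbf H_{jk},\mathbf G_{jk}\in\mathbb C^{N\times M}$ are fixed and known to all nodes. Their entries are drawn from a continuous distribution, that is, one with a density. Hence we may ignore a set of channels of Lebesgue measure zero.

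### C. Linear Processing at Users and Relay

Consider first a noiseless, time-varying version of (1) with $n\le L$ active clusters. Over a frame of $T$ slots, $\mathbf H_{jk}$ becomes the block-diagonal matrix with blocks $\mathbf H_{jk}(1),\dots,\mathbf H_{jk}(T)$. We seek precoders $\mathbf U_{jk}$ of size $MT\times m$ and relay filters $\mathbf P_j$ of size $m\times NT$ such that

$$\mathbf P_j\mathbf H_{j'k}\mathbf U_{j'k}=\delta_{jj'}\mathbf I_m\quad\text{for all active } j,j' \text{ and all } k. \tag{2}$$

Call $m$ *feasible* if (2) has a solution whose entries are rational functions, over $\mathbb Q$, of the channel entries.

Such a solution lets the relay compute the sum of the $K$ input vectors of each active cluster. Evaluating the same solution at the $\mathbf G_{jk}$ and transposing gives a downlink that delivers each sum to every user of its cluster.

Use $K-1$ frames, and let user $k$ input $k^i$ times its data vector in frame $i=0,\dots,K-2$. Each user removes its own contribution and solves a Vandermonde system. It obtains $(K-1)m$ symbols in $(K-1)T$ slots.

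### D. Degrees of Freedom

As in [7], $d_{\rm user}$ is achievable if every user can reliably receive $(d_{\rm user}-o(1))\log\mathrm{SNR}$ bits per channel use, in total, from the other users of its cluster. A limit of achievable values is achievable. The following lemma is proved in Appendix A.

*Lemma 1:* If $m$ is feasible for some $n$ and $T$, then $d_{\rm user}=\frac nL\cdot\frac mT$ is achievable on almost every fixed channel.

## III. The Case of $L=2$ and $K=3$

This section is motivation only. Let each user send $m$ streams, and let the relay keep $e$ dimensions after discarding $\mathcal Z$. Suppose a cluster steers $r$ independent combinations of its three signals into $\mathcal Z$. It then occupies at most $(3-r)m$ of the kept dimensions, which leaves room for the other cluster if $e=(4-r)m$. A count of unknowns allows this steering when $3M\ge re+m$. The choices $r=1$ and $r=2$ suggest

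$$m=\min\left(\tfrac{3M}4,\tfrac N3\right)\quad\text{and}\quad m=\min\left(\tfrac{3M}5,\tfrac N2\right).$$

With fewer user antennas, it pays to put $\mathcal Z$ inside the signal spaces of both clusters. For $N=5M$ these spaces meet in $M$ dimensions, and taking $\mathcal Z$ to be their intersection suggests $m=M$.

These are the three corner points of [7, Theorem 3]. Two things remain to be done in general: to show that the desired streams survive, and to find a $\mathcal Z$ shared by many clusters.

## IV. Generalization to Arbitrary $L$ and $K$

### A. Definitions

Fix $T$ and $2\le n\le L$. In Lemmas 2 and 3 we assume $N\le nKM$. In each slot $\tau$, write

$$[\mathbf H_{j1}(\tau),\dots,\mathbf H_{jK}(\tau)]=\mathbf B_j(\tau)\mathbf X_j(\tau),$$

where $\mathbf B_j(\tau)$ is $N\times KM$, $\mathbf X_j(\tau)$ is $KM\times KM$, and all their entries are independent indeterminates. The first factor determines the signal space of the cluster, and the second divides it among the users.

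We work over the field $\mathbb F$ of rational functions over $\mathbb Q$ in these and further indeterminates. This is enough for feasibility. Indeed, we may change variables from $(\mathbf B,\mathbf X)$ to $(\mathbf H,\mathbf X)$, and then replace all indeterminates other than $\mathbf H$ by integers that keep the denominators nonzero.

Let $\mathcal V=\mathbb F^{NT}$. Let $\mathcal A_j(\tau)$ be the column space of $\mathbf B_j(\tau)$, placed in slot $\tau$, and let $\mathcal A_j=\bigoplus_\tau\mathcal A_j(\tau)$. Since $N\le nKM$, we have $\sum_j\mathcal A_j=\mathcal V$.

*Definition 1:* A *generic vector* of a subspace is the orthogonal projection onto it of a vector of new indeterminates.

The projection exists because a sum of nonzero squares in $\mathbb F$ is nonzero. If a linear map has rank $\rho$ on the subspace and does not involve the new indeterminates, then it sends $m$ generic vectors to a family of rank $\min(m,\rho)$.

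*Definition 2:* A construction is *symmetric* if it treats all slots alike and all active clusters alike. Precisely, permuting slots or clusters in its output has the same effect as renaming indeterminates. A subspace $\mathcal Z\subseteq\mathcal V$ is *admissible* if its construction is symmetric and involves no $\mathbf X_j(\tau)$.

Renaming indeterminates is a field automorphism, so it preserves dimensions, inclusions and linear dependence. For an admissible $\mathcal Z$, put

$$e=\dim\mathcal V/\mathcal Z,\qquad b=\dim(\mathcal A_j+\mathcal Z)/\mathcal Z.$$

By symmetry, $b$ does not depend on $j$.

*Definition 3:* A pair $(\alpha,\beta)$ is of *Type I* if, for some $\theta=u/s$ with integers $1\le u<s\le n$,

$$\beta=(K-\theta)n,\qquad \alpha=\theta\beta+\gamma,\qquad \gamma=\big(1-\theta(1-\theta)n\big)^+. \tag{3}$$

It is of *Type II* if, for some integer $1\le r\le K-1$,

$$\beta=(K-r)(n-1)+1,\qquad \alpha=r\beta+1. \tag{4}$$

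### B. Main Result

The next two lemmas are proved in Subsections IV-C and IV-D.

*Lemma 2:* Let $\mathcal Z$ be admissible and $1\le r\le K-1$. A positive integer $m$ is feasible if

$$m\le MT,\qquad rb+m\le KMT,\qquad e\ge\big((K-r)(n-1)+1\big)m. \tag{5}$$

*Lemma 3:* Let $(\alpha,\beta)$ be of Type I, and let $m$ be a positive integer with $\alpha m\le KMT$ and $\beta m\le NT$. Put $c=1+n\cdot n!$. Then some admissible $\mathcal Z$ satisfies

$$b+m\le KMT,\qquad e\ge (K-1)nm-c.$$

*Theorem 4:* For any $M$ and $N$, any $2\le n\le L$, and any pair $(\alpha,\beta)$ of Type I or II, the following DoF is achievable:

$$d_{\rm user}=\frac nL\min\left(\frac{KM}\alpha,\frac N\beta\right). \tag{6}$$

*Proof:* Both types satisfy $n\alpha\ge\beta$ and $\alpha\ge K$. For Type I, use $\theta n\ge1$ and $\alpha\ge\theta n(K-1)+1$. For Type II, use $\beta\ge K-r+1$.

By the first inequality, reducing $N$ to $\min(N,nKM)$ does not change (6). So we may assume $N\le nKM$. Let $\sigma$ be the minimum in (6), and put $m=\lfloor\sigma T\rfloor$ with $T$ large. By the second inequality, $m\le MT$.

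For Type I, take $\mathcal Z$ from Lemma 3. Then (5) holds with $r=1$ and with $m-c$ in place of $m$. For Type II, let $\mathcal Z$ be spanned by $NT-\beta m$ generic vectors of $\mathcal V$. Then $b\le e=\beta m$, and (5) holds. In either case, apply Lemmas 2 and 1 and let $T\to\infty$. ■

We now state Yuan's theorem. Put $g_{(x_0,y_0)}(x)=y_0\min(1,x/x_0)$. Let $I$ be the set of the following points $(x_0,y_0)$, which are those of [7, (29)–(31)].

(i) For $2\le l\le L$, with $w=lK-l+1$:

$$x_0=\max_{2\le l'\le l}\frac1{l'K}\left(l'-1+\frac{\binom l{l'}}{\binom L{l'}w}\right),\qquad y_0=\frac{lN}{Lw}.$$

(ii) For $2\le t\le L-1$, with $l=\lfloor (L-1)/t\rfloor$ and $n=tl+1$:

$$x_0=\frac1{nK}\left(l+\frac1{nK-l}\right),\qquad y_0=\frac{nN}{L(nK-l)}.$$

(iii) For $1\le\kappa\le K-1$ and $2\le l\le L$, with $w=\kappa(l-1)+1$:

$$x_0=\frac1K\left(K-\kappa+\frac1w\right),\qquad y_0=\frac{lN}{Lw}.$$

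*Theorem 5 ([7, Theorem 7]):* For every $(L,K,M,N)$, the DoF

$$d_{\rm user}=\max_{(x_0,y_0)\in I}g_{(x_0,y_0)}(M/N)$$

is achievable.

*Proof:* The value (6) equals $g_{(x,y)}(M/N)$ with $x=\alpha/(K\beta)$ and $y=nN/(L\beta)$. So for each point of $I$ it suffices to find a pair with $y=y_0$ and $\alpha/\beta\le Kx_0$. Each choice below gives $y=y_0$.

For (i), use Type I with $n=L$ and $\theta=(l-1)/l$, so that $\beta=Lw/l$. The term $l'=l$ gives

$$Kx_0\ge\theta+\frac{L}{l^2\binom Ll\beta}.$$

By (3), it remains to check that $l^2/L-l+1\le1/\binom Ll$. Equality holds for $L=l$ and $L=l+1$. For $L\ge l+2$ the left side is nonpositive, since $l^2\le(l-1)(l+2)$.

For (ii), use Type I with $\theta=l/n$, so that $\beta=nK-l$ and $Kx_0=\theta+1/(n\beta)$. Here $\gamma\le1/n$, because $l(n-l)\ge n-1$.

For (iii), use Type II with $n=l$ and $r=K-\kappa$. Then $\beta=w$ and $\alpha/\beta=Kx_0$. ■

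*Remark 1:* Theorem 4 can exceed Theorem 5. For $K=2$, $L=5$ and $M/N=3/10$, the choice $n=5$, $\theta=3/5$ gives $N/7$, while Theorem 5 gives $2N/15$.

*Remark 2:* Ordinary symbol extension cannot replace Lemma 1. Take $K=2$, $M=1$, $N=2$, and suppose that (2) holds over $\mathbb C$ with $\mathbf H_{jk}=\mathbf I_T\otimes\mathbf h_{jk}$. The common kernel $\mathcal Z$ of the $\mathbf P_j$ has dimension $2T-nm$ and contains the columns of $\mathbf H_{j1}\mathbf U_{j1}-\mathbf H_{j2}\mathbf U_{j2}$. Hence the columns of $\mathbf H_{j1}\mathbf U_{j1}$ lie in $(\mathbf I_T\otimes\boldsymbol\Pi_j)\mathcal Z$, where $\boldsymbol\Pi_j$ projects onto $\mathbf h_{j1}$ along $\mathbf h_{j2}$.

These $nm$ columns are independent modulo $\mathcal Z$, and the $2\times2$ matrices span only three dimensions modulo the identity. Thus $nm\le3(2T-nm)$, that is, $nm/T\le3/2$. But Theorem 5 asserts $Ld_{\rm user}\ge2L/(L+1)$, which exceeds $3/2$ for $L\ge4$.

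If one grants the convention of [7, Property 1], that DoF scale with the antenna numbers, then Appendix A is unnecessary. One takes $T=1$ and scales up $M$ and $N$.

### C. Proof of Lemma 2

*1) The beamformers:* Let $\mathcal N_j$ be the space of tuples $(\mathbf u_1,\dots,\mathbf u_K)$, with $\mathbf u_k\in\mathbb F^{MT}$, that satisfy

$$\sum_{k=1}^K k^i\,\mathbf H_{jk}\mathbf u_k\in\mathcal Z,\qquad 0\le i<r. \tag{7}$$

Take $m$ generic vectors of $\mathcal N_j$, and let their $k$-th components be the columns of $\mathbf U_{jk}$. Let $\mathcal S_j$ be the span of the columns of $\mathbf H_{j1}\mathbf U_{j1},\dots,\mathbf H_{jK}\mathbf U_{jK}$, and put

$$\mathcal F_j=\mathcal Z+\sum_{j'\ne j}\mathcal S_{j'}.$$

Any $r$ columns of the $r\times K$ matrix $(k^i)$ are independent. So, modulo $\mathcal Z$, (7) expresses $r$ of the $K$ blocks of a cluster through the others. By (5),

$$\dim\mathcal V/\mathcal F_j\ge e-(n-1)(K-r)m\ge m. \tag{8}$$

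It suffices to show that every $\mathbf H_{jk}\mathbf U_{jk}$ has rank $m$ modulo $\mathcal F_j$. Then $m$ generic vectors of $\mathcal F_j^\perp$ form the rows of a matrix $\mathbf P_j$ that annihilates the other clusters and makes each $\mathbf P_j\mathbf H_{jk}\mathbf U_{jk}$ invertible. Multiplying $\mathbf U_{jk}$ on the right by the inverse gives (2).

*2) A rank formula:* Fix a cluster $j$ and a user $k_0$, and put $f=\dim(\mathcal A_j+\mathcal F_j)/\mathcal F_j$. Define

$$R_k:\mathcal V\to(\mathcal V/\mathcal Z)^r\oplus\mathcal V/\mathcal F_j,\qquad \mathbf a\mapsto(\mathbf a,k\mathbf a,\dots,k^{r-1}\mathbf a;\ \delta_{kk_0}\mathbf a),$$

and let $\boldsymbol\Phi=[R_1\mathbf H_{j1},\dots,R_K\mathbf H_{jK}]$. Neither $\mathcal Z$ nor $\mathcal F_j$ involves $\mathbf X_j$, so the $R_k$ can be written as matrices free of $\mathbf X_j$.

Call a column of $\boldsymbol\Phi$ *dependent* if it has a nonzero coefficient in some linear relation among the columns. The set of dependent columns is invariant under permutations of the slots and of one user's antennas. So it consists of all columns of the users in some set $J$.

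A dependent column of user $k$ in slot $\tau$ has the form $R_k\mathbf B_j(\tau)\mathbf x$, where $\mathbf x$ is a column of $\mathbf X_j(\tau)$ that occurs nowhere else in $\boldsymbol\Phi$. Take a relation involving this column and differentiate it with respect to each entry of $\mathbf x$. The results show that $R_k\mathcal A_j(\tau)$ lies in the span of the dependent columns. That span is therefore $\sum_{k\in J}R_k\mathcal A_j$. Each remaining column adds one to the rank, so

$$\operatorname{rank}\boldsymbol\Phi=(K-|J|)MT+\dim\sum_{k\in J}R_k\mathcal A_j. \tag{9}$$

We claim that $\operatorname{rank}\boldsymbol\Phi\ge rb+\min(m,f)$. By the Vandermonde property, the last term of (9) is at least $\min(|J|,r)\,b$. There are three cases.

- If $|J|\le r$, then (9) is at least $(K-|J|)MT+|J|b$. This is affine in $|J|$, and by (5) it is at least $rb+m$ at both $|J|=0$ and $|J|=r$.
- If $|J|>r$ and $k_0\notin J$, then (9) is at least $MT+rb\ge m+rb$.
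- If $|J|>r$ and $k_0\in J$, then $r$ other users of $J$ generate $((\mathcal A_j+\mathcal Z)/\mathcal Z)^r\oplus0$. User $k_0$ adds $f$ dimensions in the last component.

*3) Separation:* The first $r$ components of $\boldsymbol\Phi$ together have rank at most $rb$, and their kernel is $\mathcal N_j$. So the last component has rank at least $\min(m,f)$ on $\mathcal N_j$. Consequently $\mathbf H_{jk_0}\mathbf U_{jk_0}$ has rank $\min(m,f)$ modulo $\mathcal F_j$.

Suppose $f<m$. Then this user's signals fill $(\mathcal A_j+\mathcal F_j)/\mathcal F_j$, and so

$$\mathcal Z+\sum_{j'}\mathcal S_{j'}=\mathcal F_j+\mathcal A_j.$$

By (8), the right side is a proper subspace of $\mathcal V$. The left side is symmetric in the clusters and contains $\mathcal A_j$. It therefore contains every $\mathcal A_{j'}$, and hence all of $\mathcal V$. This contradiction gives $f\ge m$. ■

### D. Proof of Lemma 3

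Start with $\mathcal Z=0$, and write $\Delta=KMT-b\ge0$. While $\Delta<m$, enlarge $\mathcal Z$ by one of two moves.

*Move A, if $b>\theta e$:* For every ordered $s$-tuple $(j_1,\dots,j_s)$ of distinct active clusters, take a generic solution of

$$\mathbf a_i\in\mathcal A_{j_i},\qquad \sum_{i=1}^s i^p\,\mathbf a_i\in\mathcal Z\quad(0\le p<u). \tag{10}$$

Then adjoin all these vectors to $\mathcal Z$. Modulo $\mathcal Z$, the system has $sb$ unknowns and $ue<sb$ equations, so $\mathcal Z$ grows.

*Move B, if $b\le\theta e$:* Adjoin one generic vector of $\mathcal V$. Since $e\ge b>KMT-m\ge0$, again $\mathcal Z$ grows.

Both moves keep $\mathcal Z$ admissible. The process must stop, and when it does, $b+m\le KMT$. To bound $e$, put $b_j=\dim(\mathcal A_j+\mathcal Z)/\mathcal Z$ and follow the quantity

$$\Psi=e+(1-\theta)\sum_j(KMT-b_j).$$

Initially $\Psi\ge NT\ge\beta m$.

Move A does not decrease $\Psi$. To see this, adjoin its tuples one at a time. Suppose $v$ vectors of a tuple lie outside the current $\mathcal Z$. Then $v$ of the numbers $b_j$ drop by at least one, and none increases. By (10), $e$ drops by at most $(v-u)^+$. This is at most $(1-\theta)v$, because $v\le s$.

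Move B decreases $\Psi$ by at most one. Just before it, $\theta e\ge b$ and $0\le\Delta<m$, so

$$\theta\Psi\ge b+\theta(1-\theta)n\Delta=KMT-\big(1-\theta(1-\theta)n\big)\Delta\ge\alpha m-\gamma m=\theta\beta m.$$

Hence $\Psi\ge\beta m-1$ throughout. Whenever $\Delta<m$, this gives

$$e\ge\beta m-1-(1-\theta)nm=(K-1)nm-1.$$

The last move adjoins at most $n\cdot n!$ vectors, which gives the stated bound. If no move is made, then $e=NT\ge\beta m$ and the bound holds as well. ■

## V. Conclusion

The three families of corner points in [7] follow from one separation lemma, applied to a subspace chosen either generically or greedily. The argument holds for all antenna numbers on almost every fixed channel, and it also yields further corner points. We have not addressed the converse, so the gap to the cut-set bound at intermediate values of $M/N$ remains.

## Appendix A
## Proof of Lemma 1

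We use the following consequence of [8, Theorem A]. Let $1,f_1,\dots,f_{D-1}$ be real analytic on $\mathbb R^\nu$ and linearly independent over $\mathbb R$. Then, for almost every $\mathbf h$ and every $\varepsilon>0$, only finitely many integer vectors with $(p_1,\dots,p_{D-1})\ne\mathbf 0$ satisfy

$$\Big|p_0+\sum_{i\ge1}p_if_i(\mathbf h)\Big|\le\Big(\max_{i\ge1}|p_i|\Big)^{-(D-1)-\varepsilon}.$$

Let the *state* $\mathbf h\in\mathbb R^\nu$ list the real and imaginary parts of all channel entries. Fix an integer $q$, and apply the theorem to the $D=(q+1)^\nu$ monomials of degree at most $q$ in each variable. For almost every $\mathbf h$ we obtain

$$|p(\mathbf h)|=\Omega\big(Q^{-D+1/2}\big) \tag{11}$$

for all nonzero polynomials $p$ in these monomials with integer coefficients of size $O(Q)$. Taking real and imaginary parts extends (11) to Gaussian-integer coefficients. Implied constants do not depend on $Q$.

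*1) One channel use provides $q^\nu$ noiseless slots:* Let $\Gamma=\{1,\dots,q\}^\nu$. Suppose each transmit antenna holds one Gaussian integer of size $O(Q)$ for each state in $\Gamma$. It interpolates these values by a polynomial of degree less than $q$ in each variable. After multiplication by a fixed common denominator $\lambda$, this is a polynomial $p$ with Gaussian-integer coefficients of size $O(Q)$. The antenna sends $Q^Dp(\mathbf h)$, with power $O(Q^{2D+2})$.

Each channel entry is a linear form in $\mathbf h$. So a receive antenna observes $Q^Dp'(\mathbf h)$ plus noise, where $p'$ has degree at most $q$ in each variable and coefficients of size $O(Q)$. By (11), distinct candidates are $\Omega(Q^{1/2})$ apart. Nearest-point decoding thus finds $p'$ with error probability tending to zero as $Q\to\infty$. For each $\mathbf g\in\Gamma$, the value $p'(\mathbf g)/\lambda$ is exactly the output of the noiseless channel in state $\mathbf g$.

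*2) Running the linear scheme:* Take a batch of $(K-1)T|\Gamma|^{T-1}$ channel uses. Sort its slots into frames so that every sequence of $T$ states occurs $K-1$ times. The uplink and downlink beamformers are fixed rational functions of this sequence. By the Schwartz–Zippel lemma [17], their common denominator vanishes on at most a fraction $C/q$ of the sequences, where $C$ is its degree. Discard those frames.

On the other frames, run Subsection II-C with data symbols whose real and imaginary parts lie in $\{1,\dots,Q\}$. Clearing the finitely many denominators changes signal sizes only by constant factors. The relay decodes one batch and forwards it during the next.

Each active user then obtains at least $(1-C/q)\,q^\nu\frac mT\cdot2\log Q$ bits per channel use, with batch error probability tending to zero. By Fano's inequality and random coding across batches, a fraction $1-o(1)$ of this rate is achievable reliably. Choose $Q$ as large as the power allows, so that $\log\mathrm{SNR}=(2D+2)\log Q+O(1)$. Each active user then achieves a DoF of

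$$\Big(1-\frac Cq\Big)\frac{q^\nu}{(q+1)^\nu+1}\cdot\frac mT,$$

which tends to $m/T$ as $q\to\infty$. Finally, time sharing among all sets of $n$ clusters keeps each cluster active for a fraction $n/L$ of the time. ■

## References

[1] S. Zhang, S. C. Liew, and P. P. Lam, "Hot topic: Physical-layer network coding," in *Proc. ACM MobiCom*, 2006.

[2] D. Gündüz, A. Yener, A. Goldsmith, and H. V. Poor, "The multiway relay channel," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[3] N. Lee, J.-B. Lim, and J. Chun, "Degrees of freedom of the MIMO Y channel: Signal space alignment for network coding," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[4] Y. Tian and A. Yener, "Degrees of freedom for the MIMO multi-way relay channel," arXiv:1308.1389.

[5] R. Wang and X. Yuan, "MIMO multiway relaying with pairwise data exchange: A degrees of freedom perspective," arXiv:1401.7229.

[6] K. Liu and M. Tao, "Generalized signal alignment: On the achievable DoF for multi-user MIMO two-way relay channels," arXiv:1405.0718.

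[7] X. Yuan, "MIMO multiway relaying with clustered full data exchange: Signal space alignment and degrees of freedom," arXiv:1404.1486.

[8] D. Y. Kleinbock and G. A. Margulis, "Flows on homogeneous spaces and Diophantine approximation on manifolds," *Ann. of Math.*, vol. 148, 1998.

[9] R. Rado, "A theorem on independence relations," *Quart. J. Math.*, vol. 13, 1942.

[10] L. Lovász, "Flats in matroids and geometric graphs," in *Combinatorial Surveys*, Academic Press, 1977.

[11] H. Flanders, "On spaces of linear transformations with bounded rank," *J. London Math. Soc.*, vol. 37, 1962.

[12] N. Naderializadeh, A. El Gamal, and A. S. Avestimehr, "When does an ensemble of matrices with randomly scaled rows lose rank?" arXiv:1501.07544.

[13] A. S. Motahari, S. Oveis Gharan, M. A. Maddah-Ali, and A. K. Khandani, "Real interference alignment: Exploiting the potential of single antenna systems," arXiv:0908.2282.

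[14] U. Niesen and P. Whiting, "The degrees of freedom of compute-and-forward," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[15] B. Nazer, M. Gastpar, S. A. Jafar, and S. Vishwanath, "Ergodic interference alignment," arXiv:0901.4379.

[16] T. Gou, S. A. Jafar, S.-W. Jeon, and S.-Y. Chung, "Aligned interference neutralization and the degrees of freedom of the 2×2×2 interference channel," arXiv:1012.2350.

[17] J. T. Schwartz, "Fast probabilistic algorithms for verification of polynomial identities," *J. ACM*, vol. 27, 1980.
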